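\documentclass{amsart}

\usepackage{amssymb}
\usepackage{bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbbm{1}}

\allowdisplaybreaks

\begin{document}

\title[The Bergman projection in radial trees without its kernel]{The weighted Bergman projection in radial trees without its kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chalmoukis and Monti proved that the harmonic Bergman projection $P_\omega$ of a radial tree is of weak type $(1,1)$ and bounded on $L^p(\omega)$, $1<p<\infty$, for every finite positive radial weight $\omega$. We give a short self-contained proof, with weak type constant $15$. Testing the definition of $P_\omega$ against one harmonic function for each pair of siblings bounds the gradient of $P_\omega h$ for bounded $h$, and a single stopping time turns this bound into the weak type inequality. No orthogonal basis, kernel formula or Calder\'on--Zygmund theorem is used.
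\end{abstract}

\maketitle

\section{Introduction}

Trees are often used as models of the hyperbolic disc, and many facts about Bergman spaces carry over from one setting to the other. The boundedness of the Bergman projection for general radial weights is a point where the two theories differ. The purpose of this note is to prove the result for trees by an argument short enough to make the cause of the difference visible.

Let $X$ be a locally finite tree with root $o$, and let $|v|$ be the number of edges between $o$ and the vertex $v$. The sons of $v$ are its neighbours $u$ with $|u|=|v|+1$. They form a set $s(v)$ of cardinality $q(v)$, and for $u\in s(v)$ we write $v=u^-$. We assume that $X$ is \emph{radial}, in the sense that
\begin{equation}\tag{$A_0$}
q(v)\geq 2 \quad\text{and}\quad q(v) \text{ depends only on } |v|.
\end{equation}
The function $q$ may be unbounded. A \emph{positive radial weight} is a function $\omega\colon X\to(0,\infty)$ such that
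\begin{equation}\tag{$A_1$}
\sum_{v\in X}\omega(v)<\infty \quad\text{and}\quad \omega(v) \text{ depends only on } |v|.
\end{equation}
A function $F\colon X\to\mathbb C$ is harmonic if its value at each vertex is the arithmetic mean of its values at the neighbours. The harmonic functions in $L^p(\omega)$ form the Bergman space $A^p_\omega$, and the Bergman projection $P_\omega$ is the orthogonal projection of $L^2(\omega)$ onto its closed subspace $A^2_\omega$.

These spaces go back to Cohen, Colonna, Picardello and Singman \cite{CCPS}. For exponentially decreasing weights, the $L^p$ and weak type bounds for $P_\omega$ were obtained on homogeneous trees by De Mari, Monti and Vallarino \cite{DMV}. Conde-Alonso, De Mari, Monti, Rizzo and Vallarino \cite{CDMRV} treated radial trees with the weights $\mu_\alpha(v)=\prod_{\ell<|v|}q(\ell)^{-\alpha}$, $\alpha>1$, where $q(\ell)$ is the value of $q$ at level $\ell$. For those weights there is also a simple proof by pointwise sparse domination \cite{CMR}. Ottazzi and Santagati \cite{OS} studied the analogous problem for the forward Laplacian.

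In the disc, the projection induced by a radial weight is bounded on $L^p$ for a given $p\in(1,\infty)\setminus\{2\}$ exactly when the weight is upper doubling, by the work of Pel\'aez and R\"atty\"a \cite{PR} and of Li and Wang \cite{LW}. Chalmoukis and Monti \cite[Theorem 1.2]{CM} discovered that on a radial tree no condition is needed. Their theorem, which we state with an explicit constant, is the following.

\begin{thm}\label{thm:main}
Let $\omega$ be a positive radial weight on a radial tree $X$. Then $P_\omega$ extends to $L^1(\omega)$ and satisfies
\begin{equation}\label{eq:weak}
\omega\big(\{x\in X: |P_\omega f(x)|>\lambda\}\big)\leq \frac{15}{\lambda}\|f\|_{L^1(\omega)},\qquad f\in L^1(\omega),\ \lambda>0.
\end{equation}
Moreover, for $1<p<\infty$ it is bounded from $L^p(\omega)$ to $A^p_\omega$, with a bound depending only on $p$.
\end{thm}

The proof in \cite{CM} decomposes $A^2_\omega$ into finite dimensional subspaces, computes the reproducing kernel, estimates the size and smoothness of its pieces, and verifies the hypotheses of the nondoubling Calder\'on--Zygmund theorem \cite[Theorem C]{CDMRV}. The boundedness of $P_\omega$ from $L^\infty$ to the Bloch space is deduced afterwards. The positive domination of \cite{CMR} does not offer a shortcut, since the positive Bergman projection is unbounded for some radial weights \cite[Theorem 1.3]{CM}.

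We proceed in the opposite order. The Bloch estimate, in a local form, follows in a few lines from the fact that $h-P_\omega h$ is orthogonal to harmonic functions. It then implies \eqref{eq:weak} directly. The only result we quote is the Marcinkiewicz interpolation theorem, which is used to pass from \eqref{eq:weak} to $L^p$.

Several ingredients have precedents. The functions $\varphi_u$ below are the radial harmonic extensions from which the bases of \cite{DMV,CDMRV,CM} are built, and a form of Lemma \ref{lem:mean} is used in \cite[Section 1]{CDMRV} to prove completeness. For the forward Laplacian, the gradient of a harmonic function is recovered by pairing with an explicit function in \cite[Section 2]{OS}. Spreading the mass of a stopping set over its parent is the device of L\'opez-S\'anchez, Martell and Parcet \cite{LMP}, related to Gundy's decomposition \cite{Gundy}, and proving a weak type bound by duality outside an exceptional set is standard. What is new here is the direct proof of Proposition \ref{prop:grad} and its use in place of all kernel estimates.

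Section \ref{sec:harm} contains two elementary facts about harmonic functions. In Section \ref{sec:proof} we estimate the gradient and prove Theorem \ref{thm:main}. Section \ref{sec:end}, which is not needed for the theorem, records the endpoint $p=\infty$ and compares the argument with the disc.

We write $\|\cdot\|_p$ for the norm of $L^p(\omega)$ and $\langle f,g\rangle=\sum_x f(x)\overline{g(x)}\omega(x)$. For $Q\subseteq X$ we put $\omega(Q)=\sum_{x\in Q}\omega(x)$ and $\langle f\rangle_Q=\langle f,\one_Q\rangle/\omega(Q)$. The tent $T_v$ consists of $v$ and all its descendants, and $U_v=T_v\setminus\{v\}$. Any two tents are nested or disjoint.

\section{Harmonic functions on radial trees}\label{sec:harm}

Define the gradient by $\nabla F(u)=F(u)-F(u^-)$ for $u\neq o$, and $\nabla F(o)=0$. Then $F$ is harmonic if and only if
\begin{equation}\label{eq:flux}
\sum_{u\in s(v)}\nabla F(u)=\nabla F(v),\qquad v\in X.
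\end{equation}
For $u\in X$ and $n\geq |u|$, let $S_n(u)=\{y\in T_u:|y|=n\}$. Its cardinality $N_n(u)$ is at least $2^{n-|u|}$. We set
\[
\varphi_u(y)=\sum_{n=|u|}^{|y|}\frac1{N_n(u)}\quad\text{for } y\in T_u,\qquad \varphi_u(y)=0\quad\text{for } y\notin T_u.
\]
Thus $1\leq\varphi_u<2$ on $T_u$. By radiality, $\|\varphi_u\|_1$ and $\|\varphi_u\|_2$ depend only on $|u|$.

\begin{lem}\label{lem:test}
If $u,w\in s(v)$, then $\varphi_u-\varphi_w\in A^2_\omega$.
\end{lem}

\begin{proof}
The gradient of $\varphi_u$ equals $1/N_n(u)$ on $S_n(u)$ and vanishes outside $T_u$. Hence $\varphi_u$ satisfies \eqref{eq:flux} at every vertex except $v$, where the left side is $1$ and the right side is $0$. The same is true of $\varphi_w$, so the difference is harmonic. It is also bounded.
\end{proof}

\begin{lem}\label{lem:mean}
Let $F\in A^2_\omega$ and $u\in X$. If $\psi$ is bounded, supported in $T_u$ and constant on each $S_n(u)$, then
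\[
\langle F,\psi\rangle=\big\langle F(u)+\nabla F(u)(\varphi_u-1),\,\psi\big\rangle .
\]
\end{lem}

\begin{proof}
By \eqref{eq:flux} and induction on $n$, the sum of $\nabla F$ over $S_n(u)$ is $\nabla F(u)$. Let $m_n$ be the arithmetic mean of $F$ over $S_n(u)$. For $n>|u|$, all vertices of $S_{n-1}(u)$ have the same number of sons, so $m_n-m_{n-1}$ is the mean of $\nabla F$ over $S_n(u)$, namely $\nabla F(u)/N_n(u)$. Therefore
\[
m_n=F(u)+\nabla F(u)(\varphi_u(y)-1),\qquad y\in S_n(u).
\]
Since $\psi\omega$ is constant on each $S_n(u)$, the claim follows by summing level by level. The sums converge absolutely because $L^2(\omega)\subseteq L^1(\omega)$.
\end{proof}

\section{Gradient estimates and the proof of Theorem \ref{thm:main}}\label{sec:proof}

The next proposition contains all that we need to know about $P_\omega$, besides its being an orthogonal projection.

\begin{prop}\label{prop:grad}
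Let $|h|\leq 1$ on $X$ and let $F=P_\omega h$. For every $v\in X$ the following hold.
\begin{itemize}
\item[(a)] $|\nabla F(v)|\leq 2$.
\item[(b)] $|F(v)-\langle F\rangle_{T_v}|\leq 2$.
\item[(c)] If $u\in s(v)$ and $h$ vanishes on $T_u$, then $|F(y)-F(v)|\leq 4$ for all $y\in T_u$.
\end{itemize}
\end{prop}

\begin{proof}
Let $u,w\in s(v)$. Lemma \ref{lem:mean} with $\psi=\varphi_u$ gives
\[
\langle F,\varphi_u\rangle=F(v)\|\varphi_u\|_1+\nabla F(u)\|\varphi_u\|_2^2,
\]
and likewise for $w$. Subtracting and using Lemma \ref{lem:test}, we obtain
\[
\big(\nabla F(u)-\nabla F(w)\big)\|\varphi_u\|_2^2=\langle F,\varphi_u-\varphi_w\rangle=\langle h,\varphi_u-\varphi_w\rangle .
\]
The modulus of the right side is at most $2\|\varphi_u\|_1\sup_{U_v}|h|$. Since $\varphi_u\geq1$ on its support,
\begin{equation}\label{eq:key}
\|\varphi_u\|_1\leq\|\varphi_u\|_2^2,
\end{equation}
and so $|\nabla F(u)-\nabla F(w)|\leq 2\sup_{U_v}|h|$. Summing over the $q(v)-1$ siblings $w$ of $u$ and using \eqref{eq:flux}, we arrive at
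\begin{equation}\label{eq:rec}
|\nabla F(u)|\leq\frac1{q(v)}|\nabla F(v)|+\Big(1-\frac1{q(v)}\Big)\,2\sup_{U_v}|h|,\qquad u\in s(v).
\end{equation}

As $\nabla F(o)=0$, part (a) follows from \eqref{eq:rec} by induction on the level. Lemma \ref{lem:mean} with $\psi=\one_{T_v}$ gives $\langle F\rangle_{T_v}-F(v)=\nabla F(v)\langle\varphi_v-1\rangle_{T_v}$, which proves (b). Finally, if $h$ vanishes on $T_u$, then \eqref{eq:rec} shows that $|\nabla F|$ is at least halved at each step down from a vertex of $T_u$. Adding the gradients along the path from $v$ to $y$, we get $|F(y)-F(v)|\leq 2+1+\frac12+\dots=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:weak} for $f\in L^2(\omega)$. Let $B$ be the union of the tents $T$ with $\langle|f|\rangle_T>\lambda$. The maximal such tents are disjoint and cover $B$, so
\[
\lambda\,\omega(B)\leq\|f\|_1 .
\]
If $o\in B$, then $B=X$ and we are done. Otherwise it suffices to show that the set $E=\{x\notin B:|P_\omega f(x)|>\lambda\}$ satisfies $\lambda\,\omega(E)\leq14\|f\|_1$. Let $h=P_\omega f/|P_\omega f|$ on $E$ and $h=0$ elsewhere, and put $F=P_\omega h$. Then $\|F\|_2^2\leq\|h\|_2^2=\omega(E)$.

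For $y\in X$, let $v$ be the last vertex outside $B$ on the path from $o$ to $y$, and set $Q_y=T_v$. By construction,
\begin{equation}\label{eq:stop}
y\in Q_y\qquad\text{and}\qquad\langle|f|\rangle_{Q_y}\leq\lambda .
\end{equation}
Either $y=v$, or $y\in T_u\subseteq B$ for some $u\in s(v)$, in which case $h$ vanishes on $T_u$. In both cases parts (b) and (c) of Proposition \ref{prop:grad} give $|F(y)|\leq 6+\langle|F|\rangle_{Q_y}$. Consequently
\begin{equation}\label{eq:dual}
\lambda\,\omega(E)\leq\langle P_\omega f,h\rangle=\langle f,F\rangle\leq 6\|f\|_1+\langle g,|F|\rangle,
\end{equation}
where
\[
g=\sum_{y\in X}\frac{|f(y)|\omega(y)}{\omega(Q_y)}\one_{Q_y}.
\]
We expand $\|g\|_2^2$ as a double sum over $y$ and $z$, in which only nested pairs $Q_y,Q_z$ contribute. If $Q_z\subseteq Q_y$, then $z\in Q_y$. Hence, by symmetry and \eqref{eq:stop},
\[
\|g\|_2^2\leq2\sum_{y\in X}\frac{|f(y)|\omega(y)}{\omega(Q_y)}\sum_{z:\,Q_z\subseteq Q_y}|f(z)|\omega(z)\leq 2\sum_{y\in X}|f(y)|\omega(y)\langle|f|\rangle_{Q_y}\leq2\lambda\|f\|_1 .
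\]
It follows that
\[
\langle g,|F|\rangle\leq\sqrt{2\lambda\|f\|_1\,\omega(E)}\leq\|f\|_1+\tfrac12\lambda\,\omega(E).
\]
Since $\omega(E)$ is finite, \eqref{eq:dual} yields $\lambda\,\omega(E)\leq14\|f\|_1$, as required.

The rest is routine. For $f\in L^2(\omega)$ and $x\in X$ we have
\[
P_\omega f(x)=\omega(x)^{-1}\langle f,P_\omega\one_{\{x\}}\rangle .
\]
The function $P_\omega\one_{\{x\}}$ is bounded, by Proposition \ref{prop:grad}(c) applied to the finitely many tents $T_u$ with $|u|=|x|+1$. The same formula therefore defines $P_\omega f$ for $f\in L^1(\omega)$, and $P_\omega f_n\to P_\omega f$ pointwise whenever $f_n\to f$ in $L^1(\omega)$. Taking $f_n$ finitely supported, we see that $P_\omega f$ is harmonic and, by Fatou's lemma, that \eqref{eq:weak} holds on all of $L^1(\omega)$.

By the Marcinkiewicz theorem \cite[Theorem 1.3.2]{Grafakos}, a linear operator of weak type $(1,1)$ which is bounded on $L^2$ is bounded on $L^p$ for $1<p<2$, with a bound depending only on $p$ and the two given constants. This applies to $P_\omega$. The case $2<p<\infty$ follows by duality, since $P_\omega$ is self-adjoint.
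\end{proof}

\section{The endpoint $p=\infty$ and a comparison with the disc}\label{sec:end}

The Bloch space $\mathcal B$ of the tree is defined by the norm $\|F\|_{\mathcal B}=|F(o)|+\sup_X|\nabla F|$. Along the way we have also recovered the endpoint estimate of \cite[Section 5]{CM}.

\begin{coro}
Let $\omega$ be a positive radial weight on a radial tree $X$. Then $\|P_\omega h\|_{\mathcal B}\leq3\|h\|_\infty$ for every bounded function $h$.
\end{coro}

\begin{proof}
Let $F=P_\omega h$. Lemma \ref{lem:mean} with $u=o$ and $\psi=\one_X$ gives $F(o)=\langle F\rangle_X$, and this equals $\langle h\rangle_X$ because constants are harmonic. The gradient is bounded by Proposition \ref{prop:grad}(a).
\end{proof}

The step of the proof that fails in the disc is \eqref{eq:key}. For a radial weight $\Omega$ on the disc, the natural test functions are the monomials, and the counterpart of \eqref{eq:key} would be
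\[
\int_0^1 t^{n+1}\Omega(t)\,dt\leq C\int_0^1 t^{2n+1}\Omega(t)\,dt,\qquad n\in\mathbb N .
\]
This is the moment form of the upper doubling condition; see \cite{PR} and the appendix of \cite{CM}. A monomial can be very small where most of the weight lies. On a tree, $\varphi_u$ jumps from $0$ to $1$ across one edge and then stays between $1$ and $2$, so \eqref{eq:key} holds for every weight.

\section{Use of Artificial Intelligence}

This note, including its proofs, was written by the AI system Claude.

\end{document}
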